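\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{condT}{Condition (T)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\cN}{\mathcal N}
\newcommand{\Rea}{{\rm Re}\,}

\begin{document}

\title[Self-improving regularization]{Self-improving regularization of quasi-plurisubharmonic functions and K\"ahler criteria on hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
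Suppose that the tangent bundle of a compact complex manifold, twisted by a $(1,1)$-class, carries a singular semi-positive metric with small Lelong numbers. We show that this metric regularizes itself: a loss of positivity $\e$ costs an oscillation $O(\log \frac1\e)$. Such a manifold is then K\"ahler as soon as it has a pseudoeffective class of non-zero top self-intersection, or a closed positive current of positive volume. This proves the conjectures of Demailly-P\u{a}un and Boucksom, and Demailly's volume formula, for these manifolds in every dimension, with no assumption on torsion or on Monge-Amp\`ere masses. It also characterizes K\"ahler classes on arbitrary compact complex manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On a compact K\"ahler manifold, a $(1,1)$-class of positive volume is big: it contains a K\"ahler current \cite{DP04,Bou02}. Three conjectures predict that the K\"ahler assumption is superfluous. Let $X$ be a compact complex manifold of dimension $n$, and let $\alpha\in H^{1,1}_{BC}(X,\mathbb R)$.
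\begin{itemize}
\item Demailly-P\u{a}un \cite[Conjecture 0.8]{DP04}: if $\alpha$ is nef and $\int_X\alpha^n>0$, then $X$ is bimeromorphic to a K\"ahler manifold.
\item Boucksom \cite{Bou02}: the same holds if $\alpha$ contains a positive current $T$ with $\int_X T_{ac}^n>0$.
\item Demailly \cite{Dem11}: the volume of $\alpha$, taken to be zero when $\alpha$ is not big, equals
$$
m(\alpha):=\inf\Big\{\int_{\{\theta>0\}}\theta^n \; : \; \theta\in\alpha \text{ smooth}\Big\}.
$$
\end{itemize}
They also underlie the expectation of Guedj and Lu \cite{GL22,GL23} that a semi-positive form whose Monge-Amp\`ere volumes stay away from zero is big.

The difficulty is quantitative. Fix a hermitian form $\omega$. A nef class has smooth representatives $\theta+dd^cu_\e\geq-\e\omega$, but nothing bounds the oscillation of $u_\e$. Since $\omega$ is not closed, Stokes' theorem leaves errors of size $\e\,{\rm Osc}(u_\e)^{n-1}$. The usual remedy is to assume that all Monge-Amp\`ere masses on $X$ are bounded \cite{GL22,BGL24}. This property is now known to fail in general \cite{XZ26}.

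\smallskip

We bound the oscillation instead, using weak positivity of the tangent bundle. Let $\eta$ be a smooth closed real $(1,1)$-form. An {\it $\eta$-psh norm} on a holomorphic vector bundle $E$ is a fibrewise seminorm $\cN$ whose logarithm is $\eta$-plurisubharmonic on the total space. Its Lelong number $\nu(\cN)$ is the supremum of the Lelong numbers of $\log\cN(\sigma)$, over all non-vanishing local holomorphic sections $\sigma$. For instance, a singular hermitian metric on $T_X$ with Griffiths curvature at least $-\eta$ induces such a norm on $T_X^*$, up to a normalizing factor in $\eta$.

\begin{condT}
The pair $(X,\eta)$ satisfies (T) if there is a filtration by holomorphic subbundles $0=E_0\subset E_1\subset\dots\subset E_\ell=T_X^*$ such that each quotient $E_k/E_{k-1}$, and the trivial line bundle, carries an $\eta$-psh norm with Lelong number less than $\frac1{20n}$.
\end{condT}

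The filtration may be trivial, and the norms need not be continuous or bounded below. Condition (T) holds, for a suitable $\eta$, on K\"ahler manifolds, on principal torus bundles over them, and whenever $T_X$ is an iterated extension of Griffiths semi-positive bundles.

Small Lelong numbers only bound the approximants of a singular metric in terms of the scale of regularization. They give no rate for the loss of positivity. Our first result is that for the tangent bundle an exponential rate is automatic.

\begin{thmA}
{\it
Assume (T), and let $\theta$ be a smooth closed real $(1,1)$-form with pseudoeffective class. There exist $s,C>0$ such that for every $0<\e\leq\frac12$:
\begin{itemize}
\item $T_X^*$ has a continuous $(s\eta+\e\omega)$-psh norm $N_\e$ with $\e^{C}|\cdot|\leq N_\e\leq|\cdot|$;
\item there is a smooth function $u_\e$ with
$$
\theta+s\eta+\e\omega+dd^cu_\e\geq0
\quad\text{and}\quad
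{\rm Osc}_X(u_\e)\leq C\log\tfrac1\e.
$$
\end{itemize}
}
\end{thmA}

The errors in Stokes' theorem then become negligible, which leads to our main result.

\begin{thmB}
{\it
Assume (T). Then $X$ is K\"ahler as soon as some class $\alpha$ has one of the following properties:
\begin{enumerate}
\item $\alpha$ is pseudoeffective and $\int_X\alpha^n\neq0$;
\item $\alpha$ contains a positive current $T$ with $\int_XT_{ac}^n>0$;
\item $m(\alpha)>0$.
\end{enumerate}
In particular the three conjectures above hold on $X$.
}
\end{thmB}

When $\eta$ is proportional to the class under study, we obtain a criterion valid on every compact complex manifold.

\begin{thmC}
{\it
A class $\alpha\in H^{1,1}_{BC}(X,\mathbb R)$ is K\"ahler if and only if $\int_X\alpha^n\neq0$ and (T) holds for a form $\eta$ representing a positive multiple of $\alpha$.
}
\end{thmC}

Some smallness is needed: Theorem C is false if Lelong numbers equal to $1$ are allowed (Remark \ref{rem:sharp}).

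Singular norms arise naturally as weak limits. A deformation limit of K\"ahler manifolds need not be K\"ahler \cite{Hir62}, but it is so under one-sided curvature control.

\begin{thmD}
{\it
Let $(X_t)$ be a smooth family of compact $n$-folds over the disc, and $\omega$ a hermitian form on the total space. Let $\omega_k$ be K\"ahler forms on $X_{t_k}$, where $t_k\to0$. Assume that their bisectional curvatures are uniformly bounded below, and that for some $p>20n^2$,
$$
\inf_k\int_{X_{t_k}}\omega_k^n>0,\qquad
\sup_k\int_{X_{t_k}}({\rm Tr}_\omega\,\omega_k)^p\,\omega^n<+\infty.
$$
Then $X_0$ is K\"ahler.
}
\end{thmD}

These results fall short of the conjectures on arbitrary manifolds, which we do not settle. Condition (T) is a real restriction: by Theorem B it fails on every non-K\"ahler manifold of the Fujiki class. We also do not know whether it can be replaced by nefness of $\eta$ and of the twisted tangent bundle.

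\medskip

\noindent{\it Comparison with other works.}
Chiose \cite{Chi16} proved the Demailly-P\u{a}un conjecture when $dd^c\omega=dd^c\omega^2=0$. Guedj-Lu \cite{GL22} and Boucksom-Guedj-Lu \cite{BGL24} treated it, and Boucksom's conjecture for the non-pluripolar mass, under the bounded mass property. On K\"ahler manifolds, Demailly's formula follows from the recent work of Tosatti \cite{Tos26}, see \cite[Corollary 0.5]{LMMQ26}. All these results restrict the torsion or the masses, while (T) involves neither.

The principle that regularization costs a Lelong number times the curvature of $T_X$ is due to Demailly \cite{Dem92,Dem94}; see also \cite{Kis94,BD12}. For a smooth metric on $T_X$ and a semi-positive $\eta$, Theorem A is essentially contained in those works. The use of Finsler metrics and their duals goes back to \cite{Dem99}. Lemma \ref{lem:dual} is a form of the duality theorem of complex interpolation \cite{CCRSW82}. Section \ref{sec:gain} uses the pointwise inequality of Chiose and Popovici \cite{Chi16,Pop16}.

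To our knowledge, two ingredients are new. The first is a regularization whose constants depend only on the $\mathcal C^0$-distortion of the metric, so that it can be applied to that metric and iterated. The second is a minimax argument producing strict positivity of order $(\log\frac1\e)^{-2n}$, which outweighs the loss $\e$.

\section{Preliminaries}

From now on $X$ is connected of dimension $n\geq2$, and $\omega$ is a fixed hermitian form. Lelong numbers are normalized by $\nu(\log|z|,0)=1$. Vector bundles carry fixed smooth hermitian norms $|\cdot|$, induced by $\omega$ for $T_X$ and $T_X^*$. We refer to \cite{GZ17} for standard facts on quasi-psh functions.

\subsection{Charts}

Choose finitely many charts $z_i$, defined near the closure of $D_i(4)$, where $D_i(a)=\{|z_i|<a\}$. We require that:
\begin{itemize}
\item the sets $D_i(1)$ cover $X$;
\item $\omega\leq dd^cq_i\leq2\omega$, where $q_i$ is a constant multiple of $|z_i|^2$;
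\item the bundles under consideration are trivialized, and the filtration in (T) is split, in each chart.
\end{itemize}
In a given chart, $p_\theta$ denotes a smooth potential of a closed form $\theta$, and $B(x,r)$ a euclidean ball. We let $\rho_r$ be a radial smoothing kernel supported in $B(0,r)$.

\subsection{Plurisubharmonic norms}

For a smooth real $(1,1)$-form $\theta$, let $\PSH(E,\theta)$ be the set of $\theta$-psh norms on $E$. On the trivial line bundle these are the functions $e^{u(x)}|e|$ with $u\in\PSH(X,\theta)$.

We say that a psh function $f$ on $D_i(3)\times\C^m$ has {\it growth $(c,A)$} if $e^{f(x,\cdot)}$ is a seminorm for each $x$ and if, for all unit vectors $e$,
\begin{equation}\label{eq:growth}
f(\cdot,e)\leq A,\qquad
\sup_{B(x,r)}f(\cdot,e)\geq c\log r-A\quad
\text{for } x\in D_i(\tfrac52),\ r\leq\tfrac14 .
\end{equation}
A psh function $h$ on $D_i(3)$ is identified with $h(x)+\log|e|$ on $D_i(3)\times\C$.

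\begin{lemma}\label{lem:growth}
Let $\theta$ be closed.
\begin{enumerate}
\item If $\cN\in\PSH(E,\theta)$ and $\nu(\cN)<c$, then in each chart $\log\cN+p_\theta$ has growth $(c,A)$ for some $A$.
\item There are $c_\theta,A>0$ with the following property. If $0\leq\e'\leq1$, $u\in\PSH(X,\theta+\e'\omega)$ and $\sup_Xu=0$, then $u+p_\theta+\e'q_i$ has growth $(c_\theta,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $f=\log\cN+p_\theta$ and $M(x,e,s)=\sup_{B(x,e^s)}f(\cdot,e)$. This is finite, and convex increasing in $s$. It is continuous in $x$ by inclusion of balls, and in $e$ because $e^M$ is a seminorm. At each $(x_0,e_0)$ its slope at $-\infty$ is less than $c$, so $M(x_0,e_0,s_0)-M(x_0,e_0,s_0-1)<c$ for some $s_0$. This inequality persists near $(x_0,e_0)$, and by convexity it bounds all slopes below $s_0-1$. We conclude by compactness.

(2) Normalized $(\theta+\omega)$-psh functions form a compact set. Hence their suprema on the balls $B(x,\frac14)$ and $B(x,\frac12)$ are uniformly bounded, and convexity in $\log r$ gives the claim.
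\end{proof}

We shall patch norms by Richberg's method.

\begin{lemma}\label{lem:glue}
Let $\cN_i$ be continuous $\theta$-psh norms on $E$ over $D_i(\frac52)$, positive off the zero section. Assume that $|\log\cN_i-\log\cN_k|\leq\delta$ over $\overline{D_i(2)}\cap\overline{D_k(2)}$, where $\delta>0$. Then there is a continuous $\cN\in\PSH(E,\theta+C\delta\omega)$ with $|\log\cN-\log\cN_i|\leq2\delta$ over $D_i(2)$. Here $C$ depends only on the charts.
\end{lemma}

\begin{proof}
Take smooth functions $-1\leq\chi_i\leq0$, equal to $0$ on $D_i(1)$ and to $-1$ near $\partial D_i(2)$. Let $\cN=\max_ie^{2\delta\chi_i}\cN_i$, the maximum being over the $i$ such that $D_i(2)$ contains the base point. Near $\partial D_i(2)$ the $i$-th term does not realize the maximum, and the lemma follows.
\end{proof}

\subsection{Tame forms}

\begin{defi}
A smooth closed real $(1,1)$-form $\theta$ is {\it tame} if there are $C>0$ and smooth functions $u_j$, $j\geq1$, such that
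$$
\theta+2^{-j}\omega+dd^cu_j\geq2^{-j-1}\omega
\quad\text{and}\quad -Cj\leq u_j\leq0 .
$$
\end{defi}

By Richberg's theorem \cite{Ric68}, a continuous $\theta'$-psh function is a uniform limit of smooth $(\theta'+\delta\omega)$-psh functions, for any $\delta>0$. Thus $\theta$ is tame as soon as there are continuous $(\theta+C2^{-j}\omega)$-psh functions of oscillation $O(j)$. Tame forms are a convex cone.

\begin{lemma}\label{lem:mass}
Let $\theta$ be closed, $0\leq\e\leq1$ and $M\geq1$. If $\beta=\theta+\e\omega+dd^cu\geq0$ and $|u|\leq M$, then
$$
\int_X\beta^k\wedge\omega^{n-k}\leq CM^k
\quad\text{and}\quad
\Big|\int_X\beta^n-\int_X\theta^n\Big|\leq C\e M^{n-1},
$$
where $C$ does not depend on $\e,M,u$. In particular $\int_X\theta^n\geq0$ if $\theta$ is tame.
\end{lemma}

\begin{proof}
In a chart $\beta\leq dd^c(u+Cq_i)$, so the first bound is the Chern-Levine-Nirenberg inequality. Since $\theta$ is closed, $\int_X\theta^n=\int_X(\beta-\e\omega)^n$. Expanding gives the second bound.
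\end{proof}

\section{Regularization along a gauge}

Fix a smooth closed real $(1,1)$-form $\gamma$.

\begin{defi}
Let $\e>0$ and $\Lambda\geq1$. An {\it $(\e,\Lambda)$-gauge} is a pair of continuous objects $N\in\PSH(T_X^*,\gamma+\e\omega)$ and $w\in\PSH(X,\gamma+\e\omega)$ such that
$$
e^{-\Lambda}|\cdot|\leq N\leq|\cdot|,\qquad -\Lambda\leq w\leq0 .
$$
\end{defi}

We fix such a gauge in this section. {\it The constants $C$, $C_0$ and $L_0$ below never depend on the gauge, nor on $\e$, $\Lambda$ or the parameter $L$.} Consider the dual balls
$$
K_x=\{v\in T_{X,x}\; :\; |\zeta(v)|\leq N(\zeta)\ \text{ for all }\zeta\in T^*_{X,x}\}.
$$
They are convex and balanced, vary continuously with $x$, and satisfy
\begin{equation}\label{eq:balls}
\{|v|\leq e^{-\Lambda}\}\subset K_x\subset\{|v|\leq1\}.
\end{equation}

\subsection{Local estimates}

We work in a chart $D_i(4)$ and set $p=p_\gamma+\e q_i$. Both $\log N+p$ and $w+p$ are psh. Choose $C_0$ such that $e^{-C_0}K_x\subset B(0,\frac14)$ for all $x$.

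\begin{lemma}\label{lem:dual}
If $f$ is psh on $D_i(3)\times\C^m$, then
$$
F(x,e,s)=\sup\big\{f(x+v,e)\; :\; v\in e^{\Rea s+p(x)}K_x\big\}
$$
is psh on the open set $\{x\in D_i(\frac52),\ \Rea s+p(x)<-C_0\}$.
\end{lemma}

\begin{proof}
The function $F$ is upper semi-continuous, since the compact sets in the supremum vary continuously. Let $t\mapsto(x(t),e(t),s(t))$ be a holomorphic disc in the open set, defined near $\{|t|\leq1\}$. Set
$$
N_t=e^{\Rea s(t)+p(x(t))}N(x(t),\cdot),
$$
and let $K(t)$ be the dual unit ball. Pick $v_0\in K(0)$ realizing the supremum at $t=0$.

Write $\oint$ for the mean over the unit circle. If $\zeta(t)$ is a polynomial with values in $(\C^n)^*$, then $\log N_t(\zeta(t))$ is subharmonic. Hence
$$
|\zeta(0)(v_0)|\leq N_0(\zeta(0))\leq\oint N_t(\zeta(t)).
$$
By the Hahn-Banach theorem, $\zeta\mapsto\zeta(0)(v_0)$ extends with norm at most $1$ to the $L^1$ space defined by the right-hand side. So there is a bounded measurable function $v$ on the circle with $v(t)\in K(t)$ almost everywhere, and
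$$
\oint\zeta(t)(v(t))=\zeta(0)(v_0)\quad\text{for all polynomials }\zeta.
$$
Therefore the negative Fourier coefficients of $v$ vanish, and $v$ extends holomorphically to the disc with $v(0)=v_0$. By the maximum principle it takes values in $\overline{B(0,\frac14)}$.

The function $f(x(t)+v(t),e(t))$ is subharmonic and bounded above. By Fatou's lemma and upper semi-continuity, its value at $0$ is at most
$$
\oint f(x(t)+v(t),e(t))\leq\oint F(x(t),e(t),s(t)).
$$
That value is $F(x(0),e(0),s(0))$, so $F$ is psh.
\end{proof}

For $L$ large we set
\begin{equation}\label{eq:radius}
t(x)=e^{-2\Lambda-L-w(x)}\in\big[e^{-2\Lambda-L},e^{-\Lambda-L}\big],
\end{equation}
and for $x\in D_i(\frac52)$,
$$
f^\sharp(x,e)=\sup\{f(x+v,e)\; :\; v\in t(x)K_x\}.
$$

\begin{lemma}\label{lem:local}
Let $f$ have growth $(c,A)$. There are $L_0$ and $C$, depending only on $c$, $A$ and the charts, such that for $L\geq L_0$:
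\begin{enumerate}
\item replacing $t(x)$ by $(1+\tau)t(x)$, where $0\leq\tau\leq1$, increases $f^\sharp$ by at most $3c\tau$;
\item $e^{f^\sharp}$ is a continuous family of norms, and $-c(3\Lambda+L)-C\leq f^\sharp\leq A$ on unit vectors;
\item $f^\sharp+3c(w+p)$ is psh.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and a unit vector $e$, and let $M(s)=\sup_{v\in e^sK_x}f(x+v,e)$. By Lemma \ref{lem:dual}, $M$ is convex and increasing for $s<-C_0$. By \eqref{eq:growth} and \eqref{eq:balls},
$$
c(s-\Lambda)-C\leq M(s)\leq A .
$$
If $s\leq-\Lambda-L+1$, then $\Lambda\leq|s|$, and convexity bounds the right derivative:
\begin{equation}\label{eq:slope}
M'(s)\leq\frac{A+C+c(|s|+\Lambda)}{|s|-C_0}\leq3c
\end{equation}
for $L\geq L_0$. This proves (1) and the bounds in (2).

A supremum of seminorms is a seminorm, so $e^{f^\sharp}$ is uniformly Lipschitz in $e$. For any small $\tau>0$ and all $x'$ close to $x$, the set $x'+t(x')K_{x'}$ lies between $x+(1-\tau)t(x)K_x$ and $x+(1+\tau)t(x)K_x$. Continuity in $x$ thus follows from \eqref{eq:slope}.

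For (3) consider
$$
G(x,e,\lambda)=F(x,e,-2\Lambda-L-\lambda)+3c\,\Rea\lambda .
$$
It is psh and depends on $\lambda$ only through $\Rea\lambda$. By \eqref{eq:slope} it is non-decreasing in $\Rea\lambda$ on $\{\Rea\lambda>w(x)+p(x)-1\}$. Moreover
$$
G(x,e,w(x)+p(x))=f^\sharp(x,e)+3c(w+p)(x).
$$
Along a holomorphic disc $(x(t),e(t))$, let $h$ be the harmonic function with the same boundary values as $w+p$. Then $w+p\leq h$, and $h$ is the real part of a holomorphic function. So
$$
G(x(0),e(0),(w+p)(x(0)))\leq G(x(0),e(0),h(0))\leq\oint G(x(t),e(t),h(t)).
$$
This is the submean inequality for $f^\sharp+3c(w+p)$.
\end{proof}

\subsection{Global regularization}

\begin{prop}\label{prop:norm}
Let $\theta$ be closed, and let $\cN\in\PSH(E,\theta)$ with $\nu(\cN)<c\leq\frac14$. There are $L_0$ and $C$ such that for every $L\geq L_0$ there is a continuous norm
$$
\cN'\in\PSH\big(E,\ \theta+3c\gamma+(6c\e+Ce^{-L/2})\omega\big)
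$$
with $e^{-c(6\Lambda+L)-C}|\cdot|\leq\cN'\leq|\cdot|$.
\end{prop}

\begin{proof}
In the $i$-th chart set $\ell_i=(\log\cN+p_\theta)^\sharp-p_\theta$. By Lemmas \ref{lem:growth} and \ref{lem:local}, $e^{\ell_i+3cw}$ is a continuous $(\theta+3c\gamma+6c\e\omega)$-psh norm. It lies between $e^{-c(6\Lambda+L)-C}|\cdot|$ and $e^C|\cdot|$. By Lemma \ref{lem:glue}, and after multiplying by a constant, it suffices to prove
\begin{equation}\label{eq:compare}
|\ell_i-\ell_k|\leq Ce^{-L/2}\quad\text{over }\overline{D_i(2)}\cap\overline{D_k(2)}.
\end{equation}

Fix $x$ in this set and $e\in E_x$, and write $t=t(x)$. Let $y$ be the point $x+v$ of the $i$-th chart, with $v\in tK_x$. In the $k$-th chart $y=x+v'$, where $v'-v=O(t^2)$ as tangent vectors at $x$. By \eqref{eq:radius} we have $t^2\leq e^{-L}\,te^{-\Lambda}$. So \eqref{eq:balls} and convexity give
$$
v'\in(1+Ce^{-L})\,tK_x .
$$
The potentials $p_\theta$ vary by $O(t)$ between $x$ and $y$. The two trivializations transport $e$ to vectors of $E_y$ which differ by $O(t)|e|$, and $\cN\leq C|\cdot|$. Using Lemma \ref{lem:local}(1) in the $k$-th chart, we obtain
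\begin{equation}\label{eq:compare2}
e^{\ell_i(x,e)}\leq e^{\ell_k(x,e)+Ce^{-L}}+Ce^{-\Lambda-L}|e|.
\end{equation}
Now $e^{\ell_k(x,e)}\geq e^{-c(3\Lambda+L)-C}|e|$ and $c\leq\frac14$. So the last term in \eqref{eq:compare2} is at most $Ce^{-L/2}e^{\ell_k(x,e)}$. Exchanging $i$ and $k$ gives \eqref{eq:compare}.
\end{proof}

For functions no smallness is needed. Moreover the construction converts positivity on average into pointwise positivity.

\begin{prop}\label{prop:function}
Let $\theta$ be closed and $c=c_\theta$. There are $L_0$ and $C$ with the following property. Let $L\geq L_0$, $r=e^{-3\Lambda-2L}$ and $\e',\kappa\in[0,1]$. Assume that $u\in\PSH(X,\theta+\e'\omega)$ satisfies, in every chart,
\begin{equation}\label{eq:average}
(\theta+\e'\omega+dd^cu)*\rho_r\geq\kappa\,dd^cq_i\quad\text{on }D_i(3).
\end{equation}
Then there is a continuous function $u'$ with ${\rm Osc}_X(u')\leq c(6\Lambda+L)+C$ and
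$$
\theta+3c\gamma+dd^cu'\geq\big(\kappa-2\e'-6c\e-Ce^{-L}\big)\,\omega .
$$
\end{prop}

\begin{proof}
Normalize $\sup_Xu=0$, and set
$$
h_i=u+p_\theta+\e'q_i,\qquad f_i=h_i*\rho_r-\kappa q_i .
$$
Both are psh on $D_i(3)$, the second by \eqref{eq:average}. Since $h_i*\rho_r\geq h_i$, Lemma \ref{lem:growth}(2) shows that both have growth $(c,A)$ for a uniform $A$. Define
$$
\ell_i=f_i^\sharp-p_\theta-(\e'-\kappa)q_i .
$$
By Lemma \ref{lem:local}, the function $\ell_i+3cw$ is continuous and lies between $-c(6\Lambda+L)-C$ and $C$. It also satisfies
$$
\theta+3c\gamma+dd^c(\ell_i+3cw)\geq(\kappa-2\e'-6c\e)\omega .
$$

It remains to compare the $\ell_i$. We have $h_i\leq h_i*\rho_r\leq\sup_{B(\cdot,r)}h_i$, and $B(0,r)\subset Ce^{-L}t(x)K_x$. Lemma \ref{lem:local}(1), applied to $h_i$, therefore gives
$$
\ell_i=h_i^\sharp-p_\theta-\e'q_i+O(e^{-L}).
$$
The change of charts is handled as in \eqref{eq:compare2}. The last term there is now absent, because the line bundle is globally trivial. Thus $|\ell_i-\ell_k|\leq Ce^{-L}$, and Lemma \ref{lem:glue} concludes.
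\end{proof}

\section{Self-improvement}

We now assume (T), and set
$$
c=\frac1{20n},\qquad\gamma=\frac{\eta}{1-3c},\qquad\text{so that}\quad\eta+3c\gamma=\gamma .
$$

\subsection{Extensions}

Write $Q_k=E_k/E_{k-1}$. We may assume that these bundles are non-zero, so that $\ell\leq n$.

\begin{lemma}\label{lem:extension}
Let $N^k\in\PSH(Q_k,\theta)$ be continuous, with $e^{-\Lambda}|\cdot|\leq N^k\leq|\cdot|$. For $L\geq L_0$ there is a continuous $N\in\PSH(T_X^*,\theta+Ce^{-L}\omega)$ with
$$
e^{-n(\Lambda+L)-C}|\cdot|\leq N\leq|\cdot| .
$$
Here $L_0$ and $C$ depend only on the filtration and the charts.
\end{lemma}

\begin{proof}
In the $i$-th chart the splitting gives holomorphic maps $\pi^i_k:T_X^*\to Q_k$ which extend the projections $E_k\to Q_k$. With $\delta=e^{-\Lambda-L}$, set
$$
N_i(\zeta)=\max_{1\leq k\leq\ell}\ \delta^{\ell-k}N^k(\pi^i_k\zeta).
$$
This is a continuous $\theta$-psh norm, lying between $C^{-1}\delta^{\ell-1}e^{-\Lambda}|\cdot|$ and $C|\cdot|$. On an overlap, $\pi^i_k-\pi^{i'}_k$ vanishes on $E_k$. Hence
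$$
\delta^{\ell-k}N^k(\pi^i_k\zeta-\pi^{i'}_k\zeta)
\leq C\delta^{\ell-k}\max_{m>k}|\pi^{i'}_m\zeta|
\leq C\delta e^{\Lambda}N_{i'}(\zeta).
$$
So $|\log N_i-\log N_{i'}|\leq Ce^{-L}$, and Lemma \ref{lem:glue} applies.
\end{proof}

\subsection{The iteration}

\begin{theorem}\label{thm:gauge}
There is $C>0$ such that for every $j\geq1$ there exists a $(C2^{-j},Cj)$-gauge.
\end{theorem}

\begin{proof}
The pair $(|\cdot|,0)$ is an $(\e_0,1)$-gauge if $\e_0$ is large. Suppose that an $(\e_j,\Lambda_j)$-gauge is given, with $\e_j=2^{-j}\e_0$.

Use this gauge in Proposition \ref{prop:norm} to regularize the singular norms provided by (T), on the $Q_k$ and on the trivial line bundle. Since $\eta+3c\gamma=\gamma$, the resulting norms are $(\gamma+(6c\e_j+Ce^{-L/2})\omega)$-psh. They lie between $e^{-c(6\Lambda_j+L)-C}|\cdot|$ and $|\cdot|$. Assembling those on the $Q_k$ by Lemma \ref{lem:extension}, we get an $(\e',\Lambda')$-gauge with
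$$
\e'\leq6c\,\e_j+C_1e^{-L/2},\qquad
\Lambda'\leq6cn\,\Lambda_j+C_1L .
$$
The same singular norms are regularized at every step. Hence $C_1$, and the lower bound required on $L$, do not depend on $j$.

We have $6c\leq\frac3{20}$ and $6cn=\frac3{10}$. Choose $L=2j+L_1$, with $L_1$ large and independent of $j$. Then $\e'\leq\e_j/2$, so we obtain an $(\e_{j+1},\Lambda_{j+1})$-gauge with
$$
\Lambda_{j+1}\leq\tfrac3{10}\Lambda_j+C_2(j+1).
$$
By induction $\Lambda_j=O(j)$.
\end{proof}

\begin{coro}\label{cor:tame}
The form $\gamma$ is tame. If $\theta$ is closed with pseudoeffective class, then $\theta+s\gamma$ is tame for all $s\geq3c_\theta$.
\end{coro}

\begin{proof}
The functions $w$ of the gauges in Theorem \ref{thm:gauge} show that $\gamma$ is tame. Take any $u\in\PSH(X,\theta)$. Apply Proposition \ref{prop:function} with the $j$-th gauge, $\e'=\kappa=0$ and $L=L_0+j$. It shows that $\theta+3c_\theta\gamma$ is tame. Adding positive multiples of $\gamma$ preserves tameness.
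\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{thm:gauge} and Corollary \ref{cor:tame}, with $2^{-j}$ a small fixed multiple of $\e$. To get the same $s$ in both statements, take $s$ large and multiply the norm $N$ of the gauge by a fixed power of $e^w$.
\end{proof}

\section{From positive volume to K\"ahler forms}\label{sec:gain}

\subsection{Positivity on average}

The following estimate does not use (T).

\begin{prop}\label{prop:gain}
Let $\theta$ be tame with $V=\int_X\theta^n>0$, and let $B>0$. There is $C>0$ such that for all large $j$ and all $r\in[e^{-Bj},\frac14]$, some $u\in\PSH(X,\theta+2^{-j}\omega)$ satisfies, in every chart,
$$
(\theta+2^{-j}\omega+dd^cu)*\rho_r\geq C^{-1}j^{-2n}\,dd^cq_i\quad\text{on }D_i(3).
$$
\end{prop}

\begin{proof}
Set $\e=2^{-j}$. The constants below do not depend on $j$ or $r$.

\smallskip

\noindent{\it Reduction to one test form.}
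Take a chart, a point $x\in D_i(3)$, and a constant vector $\xi$ of length one for $dd^cq_i$. There is a smooth semi-positive $(n-1,n-1)$-form $S_{i,x,\xi}$ such that
$$
\int_XT\wedge S_{i,x,\xi}=(T*\rho_r)_x(\xi,\bar\xi)
$$
for all $(1,1)$-currents $T$. Let $\mathcal S$ be the convex hull of these forms. Let $\mathcal K$ be the set of positive currents of the form $\theta+\e\omega+dd^cu$; it is convex and weakly compact.

By the minimax theorem \cite{Sio58},
$$
\max_{T\in\mathcal K}\ \inf_{S\in\mathcal S}\int_XT\wedge S
=\inf_{S\in\mathcal S}\ \max_{T\in\mathcal K}\int_XT\wedge S .
$$
So it is enough to find, for each $S\in\mathcal S$, some $\beta\in\mathcal K$ with $\int_X\beta\wedge S\geq C^{-1}j^{-2n}$. Fix $S$ and write $\omega\wedge S=g\,\omega^n$. Then
$$
0\leq g\leq e^{Cj},\qquad\tfrac12\leq\int_Xg\,\omega^n\leq1 .
$$

\smallskip

\noindent{\it An auxiliary equation.}
Let $u_j$ be given by tameness, so that $\theta+\e\omega+dd^cu_j\geq\frac\e2\omega$ is a hermitian form. Cherrier \cite{Che87} proved that $(\omega'+dd^c\psi)^n=e^{\lambda\psi}dV$ has a smooth solution with $\omega'+dd^c\psi>0$, for every hermitian form $\omega'$, smooth volume form $dV$ and $\lambda>0$. Hence there is a smooth $\f$ with
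\begin{equation}\label{eq:MA}
\beta:=\theta+\e\omega+dd^c\f>0,\qquad\beta^n=e^{\f/j}(1+g)\,\omega^n .
\end{equation}

At a maximum of $\f$ we have $\beta\leq C\omega$, so $\f\leq Cj$. At a minimum of $\f-u_j$ we have $\beta\geq\frac\e2\omega$, so $e^{\f/j}\geq e^{-Cj}$ there. Since $-Cj\leq u_j\leq0$, it follows that $|\f|\leq Cj^2$ on $X$. For $j$ large, Lemma \ref{lem:mass} now gives
\begin{equation}\label{eq:masses}
\int_X\beta^{n-1}\wedge\omega\leq Cj^{2n-2},\qquad\int_X\beta^n\geq V/2 .
\end{equation}
The second inequality and \eqref{eq:MA} imply $\sup_X\f\geq-Cj$.

Let $\mu$ be the probability measure proportional to $g\,\omega^n$. By Skoda's uniform integrability theorem \cite[Theorem 8.11]{GZ17}, there is a uniform $\tau>0$ with $\int_Xe^{\tau(\sup\f-\f)}\omega^n\leq C$. Jensen's inequality yields
$$
\tau\int_X(\sup_X\f-\f)\,d\mu\leq\log\int_Xe^{\tau(\sup\f-\f)}d\mu\leq Cj .
$$
Thus $\int_X\f\,d\mu\geq-Cj$. By Jensen's inequality again,
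\begin{equation}\label{eq:jensen}
\int_Xe^{\f/2j}g\,\omega^n\geq C^{-1}.
\end{equation}

\smallskip

\noindent{\it Conclusion.}
At a point, diagonalize $\beta$ with respect to $\omega$, with eigenvalues $\lambda_a>0$. Let $s_a\geq0$ be the corresponding diagonal coefficients of $S$. The inequality $(\sum\lambda_as_a)(\sum\lambda_a^{-1})\geq\sum s_a$ reads
$$
n\,\frac{\beta\wedge S}{\omega^n}\cdot\frac{\beta^{n-1}\wedge\omega}{\omega^n}
\geq\frac{\beta^n}{\omega^n}\cdot\frac{\omega\wedge S}{\omega^n}
\geq e^{\f/j}g^2 .
$$
By the Cauchy-Schwarz inequality and \eqref{eq:jensen},
$$
n\int_X\beta\wedge S\cdot\int_X\beta^{n-1}\wedge\omega\geq C^{-2}.
$$
Together with \eqref{eq:masses}, this is the required bound.
\end{proof}

\subsection{Pointwise positivity}

\begin{theorem}\label{thm:kahler}
Assume (T). If $\theta$ is tame and $\int_X\theta^n>0$, then the class of $\theta+3c_\theta\gamma$ is K\"ahler.
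\end{theorem}

\begin{proof}
Use the $j$-th gauge of Theorem \ref{thm:gauge}, with $L=L_0+j$. The radius $r=e^{-3\Lambda-2L}$ is at least $e^{-Bj}$, for a constant $B$. So Proposition \ref{prop:gain} provides a function $u$ satisfying \eqref{eq:average}, with $\e'=2^{-j}$ and $\kappa=C^{-1}j^{-2n}$. Proposition \ref{prop:function} then gives a continuous $u'$ with
$$
\theta+3c_\theta\gamma+dd^cu'\geq\big(C^{-1}j^{-2n}-C'2^{-j}\big)\,\omega .
$$
The right-hand side is positive for $j$ large, and Richberg's theorem produces a K\"ahler form in the class.
\end{proof}

\section{Geometric applications}

\subsection{The conjectures of Demailly-P\u{a}un, Boucksom and Demailly}

\begin{proof}[Proof of Theorem B]
Let $\theta\in\alpha$ be smooth. We first note that $\alpha$ is also pseudoeffective in case (3). Otherwise Lamari's lemma \cite{Lam99} gives a Gauduchon metric $\chi$ with $\int_X\theta\wedge\chi^{n-1}<0$. Solving a linear elliptic equation, we find a smooth $u$ with $(\theta+dd^cu)\wedge\chi^{n-1}<0$ everywhere. Then $\theta+dd^cu$ is nowhere positive, and $m(\alpha)=0$.

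In all three cases $\theta_s=\theta+s\gamma$ is thus tame for $s\geq3c_\theta$, by Corollary \ref{cor:tame}. By Theorem \ref{thm:kahler}, it suffices to find such an $s$ with $\int_X\theta_s^n>0$. Let $u_j$ denote the functions given by tameness of $\theta_s$.

\smallskip

\noindent{\it Case (1).} The polynomial $s\mapsto\int_X\theta_s^n$ does not vanish at $0$. It is non-negative for $s\geq3c_\theta$ by Lemma \ref{lem:mass}, hence positive for $s$ large.

\smallskip

\noindent{\it Case (2).} By (T) the class of $\gamma$ contains a positive current. Adding $s$ times this current to $T$, we get $T_1=\theta_s+dd^cu\geq T$, with $u\leq0$. Choose $K$ such that $a:=\int_{\{u>-K\}}(T_1)_{ac}^n>0$. Set
$$
v_j=\max(u,u_j-K),\qquad\beta_j=\theta_s+2^{-j}\omega+dd^cv_j\geq0 .
$$
We claim that $\beta_j^n\geq{\bf 1}_{\{u>-K\}}(T_1)_{ac}^n$. In a chart, replace $u+p_{\theta_s}$ by its convolution with $\rho_\delta$ in the definition of $v_j$. The resulting Monge-Amp\`ere measure dominates $(T_1*\rho_\delta)^n$ on $\{u>-K\}$, and converges to $\beta_j^n$ as $\delta\to0$ by \cite{BT82}. Since $T_1*\rho_\delta\to(T_1)_{ac}$ almost everywhere, Fatou's lemma proves the claim.

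Now $|v_j|\leq K+Cj$, so Lemma \ref{lem:mass} gives $\int_X\theta_s^n=\lim_j\int_X\beta_j^n\geq a>0$.

\smallskip

\noindent{\it Case (3).} Let $w_j$ be smooth with $\gamma+2^{-j}\omega+dd^cw_j\geq0$. The form
$$
\beta_j=\theta_s+(1+s)2^{-j}\omega+dd^cu_j
$$
is positive, and it dominates $\theta+dd^c(u_j-sw_j)\in\alpha$. Hence $\int_X\beta_j^n\geq m(\alpha)$. Lemma \ref{lem:mass} gives $\int_X\theta_s^n\geq m(\alpha)>0$.

\smallskip

\noindent{\it The conjectures.} Those of Demailly-P\u{a}un and Boucksom are contained in (1) and (2). If $X$ is not K\"ahler, then no class is big by (2), and $m(\alpha)=0$ for all $\alpha$ by (3). So both sides of Demailly's formula vanish. If $X$ is K\"ahler, the formula is \cite[Corollary 0.5]{LMMQ26}.
\end{proof}

\begin{remark}
On a non-K\"ahler manifold satisfying (T), polarization of (1) shows that $\int_X\alpha_1\cdots\alpha_n=0$ for all pseudoeffective classes $\alpha_1,\dots,\alpha_n$.
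\end{remark}

\subsection{K\"ahler classes}

\begin{proof}[Proof of Theorem C]
Suppose that $\alpha$ contains a K\"ahler form. Any smooth hermitian norm on $T_X^*$ is $\eta$-psh for $\eta$ a large multiple of that form, so (T) holds, and $\int_X\alpha^n>0$.

Conversely, assume (T) with $\{\eta\}$ a positive multiple of $\alpha$, and $\int_X\alpha^n\neq0$. The form $\gamma$ is tame, so $\int_X\gamma^n>0$ by Lemma \ref{lem:mass}. Theorem \ref{thm:kahler}, applied to $\theta=\gamma$, shows that a positive multiple of $\alpha$ is K\"ahler.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\pi:X\to Y$ be the blow-up of a point in a flat torus $(Y,\omega_Y)$, and let $\sigma$ be a local equation of the exceptional divisor. Take $\eta=A\pi^*\omega_Y$ with $A$ large, and $\psi\in\PSH(X,\eta)$ such that $\psi-\log|\sigma|$ is smooth. Since $\sigma\,(d\pi)^{-1}$ is holomorphic,
$$
N(\zeta)=e^{\psi}\,\big|\zeta\circ(d\pi)^{-1}\big|_{\omega_Y}
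$$
extends to an $\eta$-psh norm on $T_X^*$. We have $N\geq C^{-1}|\sigma|\,|\cdot|$, so $\nu(N)\leq1$. The form $\eta$ is semi-positive with $\int_X\eta^n>0$, but its class is not K\"ahler. The optimal threshold in Theorem C therefore lies between $\frac1{20n}$ and $1$.
\end{remark}

\subsection{Limits of K\"ahler manifolds}

\begin{proof}[Proof of Theorem D]
Cover $X_0$ by product charts of the family. In these charts the $\omega_k$ have coefficients bounded in $L^p$, and hence potentials $\phi_k$ bounded in $W^{2,p}$. After extraction, the $\phi_k$ converge uniformly and the $\omega_k$ converge weakly to a closed positive $(1,1)$-current $\eta+dd^cw$ on $X_0$. Here $\eta$ is smooth and $w$ is continuous. The de Rham classes converge, so $\int_{X_0}\eta^n>0$.

Let $N_k$ be the norm induced by $\omega_k$ on the cotangent bundle. By the curvature bound there is $A>0$ such that $\log N_k+A\phi_k$ is psh for all $k$. Also
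\begin{equation}\label{eq:lower}
N_k\geq({\rm Tr}_\omega\,\omega_k)^{-1/2}\,|\cdot| .
\end{equation}

We claim that $\|N_k\|:=\max_{|\zeta|=1}N_k(\zeta)$ is uniformly bounded. In each chart, $\log\|N_k\|$ differs from a psh function by a uniformly bounded amount. By compactness of psh functions and connectedness, $\log\|N_k\|-\sup\log\|N_k\|$ is bounded in $L^1$. If the suprema were unbounded, the smallest eigenvalue of $\omega_k$ would tend to $0$ in measure along a subsequence. The $L^p$ bound would then force $\int\omega_k^n\to0$, contrary to the assumption.

By this bound and \eqref{eq:lower}, a subsequence of the psh functions $\log N_k+A\phi_k$ converges in $L^1_{\rm loc}$ and almost everywhere. The limit defines a function $N$ on $T^*_{X_0}$ such that $\log N+Aw$ is $A\eta$-psh. Almost everywhere, $N^2$ is a semi-positive hermitian form in the fibre variable. This holds everywhere, since a bounded psh function is the pointwise limit of its means.

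By \eqref{eq:lower} and Fatou's lemma, $N(\sigma)^{-2p}$ is locally integrable for every non-vanishing holomorphic section $\sigma$. Hence $\nu(e^{Aw}N)\leq n/p<\frac1{20n}$. The continuous function $Aw$ has zero Lelong numbers. So $(X_0,A\eta)$ satisfies (T) with the trivial filtration, and $X_0$ is K\"ahler by Theorem C.
\end{proof}

\begin{thebibliography}{CCRSW82}

\bibitem[BT82]{BT82} E.~Bedford, B.~A.~Taylor, {\it A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem[BD12]{BD12} R.~Berman, J.-P.~Demailly, {\it Regularity of plurisubharmonic upper envelopes in big cohomology classes}, in Perspectives in analysis, geometry, and topology, Progr. Math. 296 (2012).

\bibitem[Bou02]{Bou02} S.~Boucksom, {\it On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem[BGL24]{BGL24} S.~Boucksom, V.~Guedj, C.~H.~Lu, {\it Volumes of Bott-Chern classes}, arXiv:2406.01090.

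\bibitem[Che87]{Che87} P.~Cherrier, {\it \'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. 111 (1987).

\bibitem[Chi16]{Chi16} I.~Chiose, {\it The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. 26 (2016).

\bibitem[CCRSW82]{CCRSW82} R.~Coifman, M.~Cwikel, R.~Rochberg, Y.~Sagher, G.~Weiss, {\it A theory of complex interpolation for families of Banach spaces}, Adv. Math. 43 (1982).

\bibitem[Dem92]{Dem92} J.-P.~Demailly, {\it Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem[Dem94]{Dem94} J.-P.~Demailly, {\it Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26 (1994).

\bibitem[Dem99]{Dem99} J.-P.~Demailly, {\it Pseudoconvex-concave duality and regularization of currents}, in Several complex variables, MSRI Publ. 37 (1999).

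\bibitem[Dem11]{Dem11} J.-P.~Demailly, {\it A converse to the Andreotti-Grauert theorem}, Ann. Fac. Sci. Toulouse Math. 20 (2011).

\bibitem[DP04]{DP04} J.-P.~Demailly, M.~P\u{a}un, {\it Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[GL22]{GL22} V.~Guedj, C.~H.~Lu, {\it Quasi-plurisubharmonic envelopes 2: Bounds on Monge-Amp\`ere volumes}, Algebr. Geom. 9 (2022).

\bibitem[GL23]{GL23} V.~Guedj, C.~H.~Lu, {\it Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`ere equations on hermitian manifolds}, J. Funct. Anal. 285 (2023).

\bibitem[GZ17]{GZ17} V.~Guedj, A.~Zeriahi, {\it Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26 (2017).

\bibitem[Hir62]{Hir62} H.~Hironaka, {\it An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. 75 (1962).

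\bibitem[Kis94]{Kis94} C.~O.~Kiselman, {\it Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. 60 (1994).

\bibitem[Lam99]{Lam99} A.~Lamari, {\it Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

\bibitem[LMMQ26]{LMMQ26} B.~Liu, X.~Ma, G.~Marinescu, X.~Qin, {\it Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.

\bibitem[Pop16]{Pop16} D.~Popovici, {\it Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem[Ric68]{Ric68} R.~Richberg, {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).

\bibitem[Sio58]{Sio58} M.~Sion, {\it On general minimax theorems}, Pacific J. Math. 8 (1958).

\bibitem[Tos26]{Tos26} V.~Tosatti, {\it Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[XZ26]{XZ26} M.~Xia, K.~Zhang, {\it A counterexample to the bounded mass property}, arXiv:2608.21053.

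\end{thebibliography}

\end{document}
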